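\documentclass[12pt]{amsart}
\usepackage[centering, margin={0.9in, 1in}, includeheadfoot]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the coefficients of the inverses of permutation polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mullen asked in 1991 for an efficient way to compute the coefficients of the compositional inverse of a permutation polynomial. We determine the complexity of this problem in every fixed characteristic $p$, for both dense and sparse inputs. The inverse of an arbitrary permutation polynomial of degree $d$ over $\F$ is the trace of an explicit product of $d\times d$ matrices. Consequently its degree and each of its coefficients can be found in time polynomial in $d$ and $\log q$. Our main result is that this cannot be substantially improved, even for binomials. From any Boolean formula in 3-CNF we construct a permutation binomial, of almost linear bit size, such that the highest possible coefficient of its inverse counts the satisfying assignments modulo $p$. Thus finding the degree of the inverse of a permutation binomial is $\ModP$-hard, and under the randomized exponential time hypothesis it cannot be done in time $\exp((\log q)^{1-\varepsilon})$.
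\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $q=p^n$, and $\F$ is the field of order $q$. A polynomial $f\in\F[x]$ is a {\em permutation polynomial} if $\xi\mapsto f(\xi)$ is a bijection of $\F$. The inverse bijection is represented by exactly one polynomial $f^{-1}\in\F[t]$ of degree less than $q$, the {\em compositional inverse} of $f$. Interpolation produces $f^{-1}$ from a table of all $q$ values of $f$, which is of no use in a large field. Mullen \cite[Problem 10]{mullen} asked how the coefficients of $f^{-1}$ can be computed efficiently. This question has motivated much of the work on inverses, which is surveyed in \cite{survey}. The results closest to ours are the following.

(1) Linearized polynomials. Wu and Liu \cite{wu_lin} expressed the coefficients of the inverse as cofactors of the Dickson matrix, divided by its determinant.

(2) Polynomials $x^rh(x^s)$ with $s\mid q-1$. Muratovi\'c-Ribi\'c \cite{muratovic} and Wang \cite{wang} gave formulas for the coefficients of the inverse. In general each coefficient is a sum of $(q-1)/s$ terms.

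(3) Polynomials of small degree. Zheng, Wang and Wei \cite{zww} obtained the inverses in degree at most $6$, and in degree $7$ for even $q$, by going through the classification of these polynomials.

(4) Permutations that respect a decomposition of the field. Building on work of Coulter and Henderson \cite{coulter} and of Wu and Liu \cite{wu} on bilinear polynomials, Tuxanidy and Wang \cite{tw} reduced the inversion of several general classes to that of two bijections between subspaces. See \cite{niu}, \cite{yuan} for later forms of this method.

Each of these results needs some special feature of $f$. We consider Mullen's problem as it was posed, for arbitrary $f$. Its meaning depends on how $f$ is given. A {\em dense} input lists all coefficients up to $d=\deg f$ and has size about $d\log q$. A {\em sparse} input lists the nonzero terms, with exponents in binary, so that a binomial has size $O(\log q)$. We show that in fixed characteristic the answer is positive for dense inputs and, under standard complexity assumptions, negative already for binomials.

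We need some notation. We write $[\bx^{\mu}]H$ for the coefficient of $x_0^{\mu_0}\cdots x_{e-1}^{\mu_{e-1}}$ in $H$, which is zero if some $\mu_j$ is negative, and $|\mu|=\sum_j\mu_j$. For a matrix $A$ over $\F[t]$, we obtain $A^{(p^i)}$ by raising each entry to the power $p^i$. Suppose that $q=Q^e$ with $Q=p^m>2$, and that
\begin{equation}\label{eq:form}
f(x)=F\big(x,x^Q,\ldots,x^{Q^{e-1}}\big),\qquad F\in\F[x_0,\ldots,x_{e-1}],\quad \deg F\le D .
\end{equation}
Every polynomial of degree $d$ over a field with $q>2$ has this form with $e=1$ and $D=d$. Larger $e$ accommodates many families of high degree. For instance, the polynomials of \cite{coulter} have $D=2$, and $x^rh(x^{Q-1})\in\mathbb{F}_{Q^2}[x]$ has $e=2$ and $D=r$ if $\deg h\le r$. Let $F_j$ arise from $F$ by raising the coefficients to the power $Q^j$ and replacing each $x_i$ by $x_{i+j}$, with subscripts modulo $e$. Put
$$
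G=\prod_{j=0}^{e-1}\big(t^{Q^j}-F_j\big)^{p-1},\qquad
I=\{c\in\Z^e : c_0,\ldots,c_{e-1}\ge 1,\ |c|\le eD\},
$$
and let $\rho(c)=(c_{e-1},c_0,\ldots,c_{e-2})$.

\begin{thm}\label{thm:formula}
Define matrices $A$ and $B$ over $\F[t]$, of order $|I|=\binom{eD}{e}$, by
$$
A_{c,c'}=[\bx^{pc-c'}]\,G,\qquad B_{c,c'}=[\bx^{pc-\rho(c')}]\,(x_0G)\qquad (c,c'\in I).
$$
If the polynomial $f$ in \eqref{eq:form} permutes $\F$, then
$$
f^{-1}(t)=\tr\Big(A^{(p^{m-1})}\cdots A^{(p^2)}A^{(p)}B\Big).
$$
\end{thm}

This is an identity of polynomials; no reduction modulo $t^q-t$ is needed. For $e=1$ the matrices are $d\times d$, and $A_{i,j}=[x^{pi-j}](t-f(x))^{p-1}$. Recall that the {\em algebraic degree} of a polynomial is the largest sum of the base $p$ digits of an exponent occurring in it.

\begin{cor}\label{cor:algorithm}
Given $F$ as in Theorem \ref{thm:formula}, one can compute any prescribed coefficient, the degree, and the algebraic degree of $f^{-1}$ deterministically in time polynomial in $(pD)^e$ and $\log q$. One can also list the nonzero terms of $f^{-1}$ within such a time bound per term. In particular, for $f$ of degree $d$ the bound is polynomial in $p$, $d$ and $\log q$.
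\end{cor}

The tools behind these two statements are known. Theorem \ref{thm:formula} applies Dwork's trace formula modulo $p$ (see \cite{katz}, and \cite{harvey} for an elementary version) to the interpolation formula for $f^{-1}$. Similar matrix products are used in \cite{bccd} to compute coefficients of algebraic power series, and our test for the vanishing of a whole set of coefficients follows \cite{raz}.

One might expect a much faster method for polynomials with very few terms, since the inverse of a monomial is found by Euclid's algorithm. Our main theorem shows what happens with two terms. By a {\em formula} we mean a conjunction $\Phi$ of clauses, each a disjunction of three literals, not necessarily distinct. Let $\#\Phi$ be the number of assignments to the variables occurring in $\Phi$ that satisfy it.

\begin{thm}\label{thm:main}
Fix a prime $p$ and $\varepsilon>0$. Let $\theta=-1$ if $p$ is odd, and let $\theta\in\mathbb{F}_4\setminus\mathbb{F}_2$ if $p=2$. There is a deterministic polynomial time algorithm which, given a formula $\Phi$ with $M$ clauses, finds positive integers $n,r,s,k$ and a power $\gamma$ of $\theta$ such that $n=O(M^{1+\varepsilon})$ is even and the following hold with $q=p^n$.

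(i) The binomial $f(x)=x^{r+s}-\theta x^r$ permutes $\F$.

(ii) Its compositional inverse has the form
$$
f^{-1}(t)=\gamma\cdot\#\Phi\cdot t^{\,q-1-k}+\text{terms of lower degree}.
$$
\end{thm}

For odd $p$ both coefficients of $f$ equal $1$, so the formula is encoded entirely in the two exponents and the size of the field.

A decision problem is in $\ModP$ if there is a $\#\mathrm{P}$ function that is nonzero modulo $p$ exactly on the positive instances. The {\em randomized exponential time hypothesis} says that, for some $c>0$, no bounded error algorithm decides the satisfiability of formulas in $v$ variables in time $O(2^{cv})$.

\begin{cor}\label{cor:hard}
Fix a prime $p$. Given a field $\F$ of characteristic $p$, a binomial $f$ that is promised to permute $\F$, and an integer $0\le j<q$, consider the two questions
$$
\text{is } [t^j]f^{-1}\neq 0\,?\qquad\qquad \text{is } \deg f^{-1}=j\,?
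$$

(a) The first is $\ModP$-complete and the second is $\ModP$-hard, under deterministic polynomial time many-one reductions.

(b) Neither can be decided in randomized polynomial time unless $\mathrm{NP}=\mathrm{RP}$.

(c) Under the randomized exponential time hypothesis, neither can be decided in time $\exp(O((\log q)^{1-\varepsilon}))$, for any $\varepsilon>0$.
\end{cor}

Under the hypothesis of (c), the factor $d^{O(1)}=\exp(O(\log d))$ in Corollary \ref{cor:algorithm} therefore cannot be lowered to $\exp((\log d)^{1-\varepsilon})$. The same holds for the dependence on $(q-1)/s$ in (2).

Hardness results for sparse polynomials go back to Plaisted \cite{plaisted}, and Cheng, Hill and Wan \cite{chw} proved that counting their values over finite fields is hard. In those reductions the number of terms grows with the instance. With only two terms, we instead use the base $p$ digits of the exponents. Our binomials come from a family of Tu, Zeng, Hu and Li \cite{tzhl} and Zieve \cite[Corollary 5.3]{zieve}. A coefficient of the inverse is a sum of coefficients of $(u-\theta)^k$ over a residue class modulo $\ell=(q-1)/s$. We choose $\ell$ so that this one congruence imposes a system of difference equations on the digits, and we show that such a system can simulate $\Phi$.

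The solutions of the system form a cyclic lattice. Liu, Feng and Pan \cite{lfp} and Wan \cite{wan} recently proved that the closest and shortest vector problems, respectively, are NP-hard for cyclic lattices. We do not use those results, because we need lattices of a special form, an exact count of solutions, and almost linear size.

Section 2 collects four lemmas. In Section 3 we prove Theorem \ref{thm:formula} and Corollary \ref{cor:algorithm}. In Section 4 we convert formulas into difference equations, and in Section 5 we convert the latter into binomials, proving Theorem \ref{thm:main} and Corollary \ref{cor:hard}.

\section{Preliminaries}

We denote the group of $\ell$-th roots of unity by $U_\ell$. As the input of an algorithm, $\F$ is given by an irreducible polynomial over $\mathbb{F}_p$. If $E$ is a power of $p$, then in characteristic $p$
\begin{equation}\label{eq:geom}
(x-y)^{E-1}=\frac{x^E-y^E}{x-y}=\sum_{i=0}^{E-1}x^iy^{E-1-i}.
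\end{equation}
The first lemma is well known; see \cite{muratovic}, \cite{wang}, \cite{zww}.

\begin{lem}\label{lem:lagrange}
If $q>2$ and $f$ permutes $\F$, then $f^{-1}(t)=-\sum_{\xi\in\F}\xi\,(t-f(\xi))^{q-1}$. Hence
$$
[t^{q-1-k}]f^{-1}=-\sum_{\xi\in\F}\xi f(\xi)^k\qquad(0\le k\le q-1).
$$
\end{lem}

\begin{proof}
The polynomial $\sum_\xi \xi\,(1-(t-f(\xi))^{q-1})$ has degree less than $q$ and takes the value $\xi$ at $f(\xi)$. Now use $\sum_\xi\xi=0$ and \eqref{eq:geom}.
\end{proof}

The permutation property in the next lemma is that of \cite[Corollary 5.3]{zieve}. What matters for us is that $k$ and $J$ can be prescribed almost freely.

\begin{lem}\label{lem:binomial}
Let $q=Q^2$, $Q+1=h\ell$, $s=(Q-1)h$ and $\theta\in U_{Q+1}\setminus U_\ell$. Let $k,J$ be integers with $1\le k<s$ and
\begin{equation}\label{eq:coprime}
\gcd(k,q-1)=1,\qquad \gcd\big(1+h(k-2J),\ell\big)=1 .
\end{equation}
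Define $1\le r\le q-1$ by $rk\equiv-1-sJ\pmod{q-1}$. Then $f(x)=x^r(x^s-\theta)$ permutes $\F$, we have $\deg f^{-1}\le q-1-k$, and
$$
[t^{q-1-k}]f^{-1}=\sum_{i\equiv J\ (\mathrm{mod}\ \ell)}[u^i](u-\theta)^k .
$$
\end{lem}

\begin{proof}
Note that $s\ell=q-1$. We have $\gcd(r,s)=1$, as $rk\equiv-1\pmod s$. From $s\equiv-2h\pmod\ell$ we get $k(r-h)\equiv-(1+h(k-2J))\pmod\ell$, so $\gcd(r-h,\ell)=1$.

Let $\xi\in\F^*$ and $u=\xi^s\in U_\ell$. Then $u\ne\theta$, so $f(\xi)\neq0=f(0)$. Moreover
$$
(u-\theta)^{Q-1}=\frac{u^{-1}-\theta^{-1}}{u-\theta}=-\frac1{u\theta},
\qquad\text{whence}\qquad f(\xi)^s=(-\theta)^{-h}u^{r-h}.
$$
Thus $f(\xi)$ determines $u=\xi^s$, then $\xi^r=f(\xi)/(u-\theta)$, and then $\xi$. So $f$ permutes $\F$.

By Lemma \ref{lem:lagrange}, $[t^{q-1-k'}]f^{-1}=-\sum_{\xi\ne0}\xi^{1+rk'}(\xi^s-\theta)^{k'}$. Replacing $\xi$ by $\zeta\xi$ with $\zeta\in U_s$ shows that this vanishes unless $s\mid 1+rk'$, that is, unless $k'\equiv k\pmod s$. In particular it vanishes for $0\le k'<k$. For $k'=k$ it equals
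$$
-s\sum_{u\in U_\ell}u^{-J}(u-\theta)^k=-s\ell\sum_{i\equiv J\ (\mathrm{mod}\ \ell)}[u^i](u-\theta)^k,
$$
and $-s\ell=1$ in $\F$.
\end{proof}

We will satisfy \eqref{eq:coprime} by a small change in $k$, using the following sieve estimate.

\begin{lem}\label{lem:sieve}
For each prime $p$ and each $\tau\ge1$ there is a constant $C$ with the following property. Suppose that $n$ has at most $\tau$ divisors, and that for each prime $\lambda\mid p^n-1$ at most $\min(2,\lambda-1)$ residue classes modulo $\lambda$ are forbidden. Then some integer $0\le\kappa\le Cn$ lies in no forbidden class.
\end{lem}

\begin{proof}
Let $c=\log_2p$. The primes modulo which $p$ has order $d$ divide $p^d-1$, so there are at most $cd$ of them. They are all congruent to $1$ modulo $d$, so the sum of their reciprocals is at most $(1+\ln(cd))/d$. Choose $d_0$ such that this is at most $1/(4\tau)$ for all $d>d_0$.

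Let $W$ be the product of the primes $\lambda\mid p^n-1$ modulo which $p$ has order at most $d_0$. Then $W\le\prod_{d\le d_0}(p^d-1)$, a bound independent of $n$. By the Chinese remainder theorem, some $0\le\kappa_0<W$ avoids the forbidden classes of these primes. The remaining prime factors of $p^n-1$ are $\omega\le cn$ in number, and the sum of their reciprocals is at most $1/4$, since each order divides $n$. Put $Y=4\omega+1$. Of the integers $\kappa_0+jW$ with $0\le j<Y$, these primes exclude at most $\sum_\lambda 2(Y/\lambda+1)\le Y/2+2\omega<Y$.
\end{proof}

The last lemma is the classical routing argument for rearrangeable networks; see \cite{benes}. We write $[P]=\{0,1,\ldots,P-1\}$.

\begin{lem}\label{lem:routing}
Every permutation $\pi$ of $[P]^a$ is a composition of $2a-1$ permutations which change, respectively, only the coordinates $a,a-1,\ldots,2,1,2,\ldots,a$. For fixed $a$, these can be found in time polynomial in $P$.
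\end{lem}

\begin{proof}
We use induction on $a$, the case $a=1$ being trivial. Write $[P]^a=Y\times[P]$. Form a bipartite multigraph on two copies of $Y$, with an edge from $y$ to $y'$ for each relation $\pi(y,i)=(y',i')$. It is $P$-regular, so by repeatedly removing perfect matchings we obtain a proper colouring of its edges with colours in $[P]$. If $\chi$ is the colour of the edge above, then each arrow in
$$
(y,i)\longmapsto(y,\chi)\longmapsto(y',\chi)\longmapsto(y',i')
$$
defines a permutation of $Y\times [P]$. The outer two change only the last coordinate. The middle one is a permutation of $Y$ for each fixed $\chi$, and we apply the induction hypothesis to these $P$ permutations simultaneously.
\end{proof}

\section{Inverses of arbitrary permutation polynomials}

In this section we use the notation of Theorem \ref{thm:formula}. For $H\in\F[t][x_0,\ldots,x_{e-1}]$, let $\mathcal M(H)$ be the matrix with entries $[\bx^{pc-c'}]H$, where $c,c'\in I$. Degrees refer to the variables $x_j$.

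\begin{lem}\label{lem:product}
If $H_0,\ldots,H_{m-1}$ have degree at most $(p-1)eD+1$, then for $c,c'\in I$,
$$
[\bx^{p^mc-c'}]\prod_{i=0}^{m-1}H_i^{p^i}=\Big(\mathcal M(H_{m-1})^{(p^{m-1})}\cdots \mathcal M(H_1)^{(p)}\mathcal M(H_0)\Big)_{c,c'} .
$$
\end{lem}

\begin{proof}
For $m=1$ this is the definition. For $m>1$ put $K=\prod_{i\ge1}H_i^{p^{i-1}}$. All exponents of the $x_j$ in $K^p$ are divisible by $p$, so
$$
[\bx^{p^mc-c'}](K^pH_0)=\sum_{b\in\Z^e}\Big([\bx^{p^{m-1}c-b}]K\Big)^p\,[\bx^{pb-c'}]H_0 .
$$
If the last factor is nonzero, then $pb_j\ge c'_j\ge1$ for all $j$, and $p|b|\le|c'|+\deg H_0\le peD+1$. Hence $b\in I$, and the lemma follows by induction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:formula}}]
Let $H=x_0\,G^{1+p+\cdots+p^{m-1}}$. At the point $(\xi,\xi^Q,\ldots,\xi^{Q^{e-1}})$, where $\xi\in\F$, the value of $F_j$ is $f(\xi)^{Q^j}$. So the value of $G$ is $(t-f(\xi))^{(p-1)(q-1)/(Q-1)}$, and that of $H$ is $\xi(t-f(\xi))^{q-1}$. For $i>0$, the sum $\sum_\xi \xi^i$ is $-1$ if $q-1\mid i$ and is $0$ otherwise. As $x_0$ divides $H$, Lemma \ref{lem:lagrange} gives
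\begin{equation}\label{eq:musum}
f^{-1}(t)=\sum_\mu[\bx^\mu]H,
\end{equation}
where $\mu$ runs over the nonzero vectors in $\Z_{\ge0}^e$ with $q-1\mid\sum_j\mu_jQ^j$.

For such a $\mu$ define
$$
c_j=\frac1{q-1}\sum_{i=0}^{e-1}\mu_{j+1+i}\,Q^i>0,
$$
with subscripts modulo $e$. Then $\mu_j=Qc_j-c_{j-1}$, that is, $\mu=Qc-\rho(c)$. Since $c_{e-1}$ is an integer, so is every $c_j$. If $[\bx^\mu]H\neq0$, then $(Q-1)|c|=|\mu|\le 1+eD(Q-1)$, and so $c\in I$ because $Q>2$. Conversely, the map $c\mapsto Qc-\rho(c)$ is injective, and $\sum_j(Qc_j-c_{j-1})Q^j=(q-1)c_{e-1}$. Therefore \eqref{eq:musum} and Lemma \ref{lem:product} yield
$$
f^{-1}(t)=\sum_{c\in I}[\bx^{Qc-\rho(c)}]H=\sum_{c\in I}\Big(A^{(p^{m-1})}\cdots A^{(p)}\mathcal M(x_0G)\Big)_{c,\rho(c)} .
$$
This is the required trace, since $B_{c,c'}=\mathcal M(x_0G)_{c,\rho(c')}$.
\end{proof}

\begin{eg}
Let $p=2$ and $f=\sum_{i<e}a_ix^{Q^i}$. Here $D=1$ and $I=\{(1,\ldots,1)\}$, so the matrices are scalars. The coefficients of the linear forms $F_j$ make up the Dickson matrix of $f$. Thus $A$ is its permanent, which equals its determinant $\delta\in\mathbb{F}_Q^*$. Similarly $B=\sum_j\bar a_jt^{Q^j}$, where $\bar a_j$ is the $(j,0)$ cofactor. Theorem \ref{thm:formula} gives $f^{-1}=\delta^{Q-2}B=B/\delta$, which is the formula of \cite{wu_lin}.
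\end{eg}

\begin{proof}[{\bf Proof of Corollary \ref{cor:algorithm}}]
We have $|I|\le(3D)^e$, and $G$ has at most $p^e\binom{peD}{e}\le(3p^2D)^e$ terms. So within the stated time we can compute the matrices $A_\delta,B_\delta$ over $\F$ defined by
$$
A=\sum_{\delta\in[p]^e}A_\delta\, t^{\sum_j\delta_jQ^j},\qquad
B=\sum_{\delta\in[p]^e}B_\delta\, t^{\sum_j\delta_jQ^j}.
$$
Let $k=\sum_{\nu<n}k_\nu p^\nu$ with $k_\nu\in[p]$, and put $\delta(i)=(k_i,k_{i+m},\ldots,k_{i+(e-1)m})$ for $0\le i<m$. By Theorem \ref{thm:formula} and the uniqueness of base $p$ expansions,
\begin{equation}\label{eq:coefficient}
[t^k]f^{-1}=\tr\Big(A_{\delta(m-1)}^{(p^{m-1})}\cdots A_{\delta(1)}^{(p)}B_{\delta(0)}\Big).
\end{equation}
This computes a prescribed coefficient.

Now prescribe the values of some of the digits $k_\nu$. Let $V_{i,w}$ be the $\F$-span of the products $A_{\delta(i)}^{(p^i)}\cdots A_{\delta(1)}^{(p)}B_{\delta(0)}$ for which $\delta(0),\ldots,\delta(i)$ agree with the prescribed digits and $|\delta(0)|+\cdots+|\delta(i)|=w$. For $i\ge1$ we have
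$$
V_{i,w}=\sum_\delta A_\delta^{(p^i)}\,V_{i-1,w-|\delta|},
$$
summed over the permitted values $\delta$ of $\delta(i)$. These spaces have dimension at most $|I|^2$, and $0\le w\le n(p-1)$, so Gaussian elimination gives bases of all of them within the stated time.

By \eqref{eq:coefficient}, $f^{-1}$ has a nonzero term whose exponent has the prescribed digits and digit sum $w$ if and only if the trace does not vanish on $V_{m-1,w}$. With no digit prescribed, this test gives the algebraic degree. It also tells us whether a given string of leading digits extends to an exponent of $f^{-1}$. A depth-first search over such strings lists the exponents in decreasing order, with $O(np)$ tests per exponent. The first exponent listed is the degree.
\end{proof}

\section{Formulas as systems of difference equations}

In this section and the next, $p$ and an integer $a\ge1$ are fixed, and implied constants may depend on both. We put $L=12a-5$ and let $E$ be the least power of $p$ exceeding $L$. For $d\in\Z/N\Z$ and $z:\Z/N\Z\to\Z$, let $(\Delta_dz)(i)=z(i-d)-z(i)$.

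\begin{prop}\label{prop:system}
Given a formula $\Phi$ with $M$ clauses, one can find the following in polynomial time:
\begin{itemize}
\item an integer $N=O(M^{1+1/a})$ which is a product of $L+a+2$ distinct primes, all greater than $p+1$;
\item a set $\mathcal D$ of operators, each of the form $\Delta_d$ or $\Delta_d\Delta_{d'}$;
\item an integer $\sigma$, and integers $b(1),\ldots,b(N-1)$ of absolute value less than $E$.
\end{itemize}
These have the property that the set $\mathcal S$ of all $z:\Z/N\Z\to\Z$ with
$$
\Delta z=0\quad(\Delta\in\mathcal D),\qquad\qquad b(i)\le z(i)<b(i)+E\quad(1\le i<N)
$$
has exactly $\#\Phi$ elements. Moreover, every $z\in\mathcal S$ satisfies $z(0)=0$ and $\sum_iz(i)=\sigma$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\em Three permutations.} Let $P$ be the least positive even integer with $P^a\ge6M$, and let $X=[P]^a$. Choose a permutation $\pi_3$ of $X$ with one cycle for each variable of $\Phi$, the length of the cycle being even and at least twice the number of occurrences of the variable. This is possible because there are $3M$ occurrences in all and $|X|$ is even. Label the points of each cycle alternately by the variable and by its negation.

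For each clause choose three points labelled by its literals, in such a way that all $3M$ chosen points are distinct. Let $X_0$ be the set of chosen points. Let $\pi_1$ permute each triple cyclically and fix all other points, and let $\pi_2=\pi_1^2$. The satisfying assignments of $\Phi$ correspond bijectively to the functions $w:X\to\{0,1\}$ with
\begin{equation}\label{eq:w}
w+w\circ\pi_3=1\ \text{ on }X,\qquad\qquad 1\le w+w\circ\pi_1+w\circ\pi_2\le3\ \text{ on }X_0 .
\end{equation}
Each such $w$ takes the value $1$ on exactly half of $X$.

{\bf Step 2:} {\em Removing the permutations.} Let $\lambda_0<\cdots<\lambda_L$ be the first $L+1$ primes greater than $p+1$, and let $p_0<\cdots<p_a$ be the first $a+1$ primes greater than $\max(P,\lambda_L)$. Let $N$ be the product of all these primes. By Bertrand's postulate, $N=O(P^{a+1})=O(M^{1+1/a})$.

Put $\Gamma=[p_0]\times\cdots\times[p_a]$. For $\beta\in\Gamma$ let $\iota_0(\beta)=(\beta_1,\ldots,\beta_a)$, and for $1\le j\le a$ let $\iota_j(\beta)$ be the same vector with $\beta_j$ replaced by $\beta_0$. We say that $y:\Gamma\to\Z$ has {\em type} $j$ if it does not depend on $\beta_j$, that is, if it is a function of $\iota_j(\beta)$. On each function of type $j$ introduced below we impose the conditions
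\begin{equation}\label{eq:store}
0\le y(\beta)\le1\ \text{ if }\iota_j(\beta)\in X,\qquad\qquad y(\beta)=0\ \text{ otherwise}.
\end{equation}
Such functions correspond bijectively to functions $v:X\to\{0,1\}$, by the rule $y(\beta)=v(\iota_j(\beta))$ for $\iota_j(\beta)\in X$. We say that $y$ {\em stores} $v$.

Suppose that $y$ has type $0$ and stores $v$, and that $\psi$ is a permutation of $X$ changing only the $j$-th coordinate. Introduce $y'$ of type $j$ and $y''$ of type $0$, and require for every $c=(c_1,\ldots,c_a)\in X$ that
\begin{equation}\label{eq:link}
(y+y')(c_j,c_1,\ldots,c_a)=1,\qquad (y'+y'')(\psi(c)_j,c_1,\ldots,c_a)=1 .
\end{equation}
At the first of these points $\iota_0=\iota_j=c$. At the second, $\iota_0=c$ and $\iota_j=\psi(c)$. So \eqref{eq:link} says exactly that $y'$ stores $1-v$ and $y''$ stores $v\circ\psi$.

Start with one function of type $0$, and call the function that it stores $w$. Factor each of $\pi_1,\pi_2,\pi_3$ by Lemma \ref{lem:routing}, and repeat the construction above along each of the three factorizations. We obtain $1+6(2a-1)=L$ functions $y_1,\ldots,y_L$, of types $j(1),\ldots,j(L)$ say, all determined by $w$. Four of them have type $0$ and store $w$, $w\circ\pi_1$, $w\circ\pi_2$ and $w\circ\pi_3$. We impose \eqref{eq:w} through the corresponding sums of these four functions at the points $(0,c_1,\ldots,c_a)$.

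Every condition that we have imposed is of the form
\begin{equation}\label{eq:intervals}
\sum_{l\in S}y_l(\beta)\in K(S,\beta),
\end{equation}
where $\emptyset\ne S\subseteq\{1,\ldots,L\}$, $\beta\in\Gamma$, and $K(S,\beta)\subseteq[0,L]$ is a nonempty interval of integers. No pair $(S,\beta)$ has been used twice. For the unused pairs put $K(S,\beta)=[0,L]$, which adds no restriction in view of \eqref{eq:store}. Thus \eqref{eq:intervals} has exactly $\#\Phi$ solutions $(y_1,\ldots,y_L)$ in integer valued functions of the given types. In a solution each stored function equals $1$ on half of $X$, so
\begin{equation}\label{eq:half}
\sum_{\beta\in\Gamma}y_l(\beta)=p_{j(l)}P^a/2 .
\end{equation}

{\bf Step 3:} {\em A single function.} By the Chinese remainder theorem we may write an element of $\Z/N\Z$ as $i=(\nu,\eta,\beta)$, where $\nu\in[\lambda_0]$, $\eta\in[\lambda_1]\times\cdots\times[\lambda_L]$ and $\beta\in\Gamma$. For any one of these coordinates, say $\eta_l$, let $\partial_{\eta_l}=\Delta_d$, where $d$ is $1$ in that coordinate and $0$ in all others. Let $\mathcal D$ consist of the operators
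$$
\partial_\nu,\qquad \partial_{\eta_l}\partial_{\eta_{l'}}\quad(1\le l<l'\le L),\qquad \partial_{\eta_l}\partial_{\beta_{j(l)}}\quad(1\le l\le L).
$$
If $\mathcal D$ annihilates $z$, then $z$ does not depend on $\nu$, and $\partial_{\eta_l}z$ depends neither on $\beta_{j(l)}$ nor on any $\eta_{l'}$ with $l'\ne l$. Summing these differences one coordinate at a time, we get
\begin{equation}\label{eq:split}
z(\nu,\eta,\beta)=z_0(\beta)+\sum_{l=1}^Lz_l(\eta_l,\beta),
\end{equation}
where $z_l(0,\beta)=0$ and $z_l$ does not depend on $\beta_{j(l)}$, for $1\le l\le L$. Conversely, $\mathcal D$ annihilates every function of this form.

Define intervals $K'(\eta,\beta)$ as follows. If $\eta$ is the indicator vector of a nonempty set $S$, let $K'(\eta,\beta)=K(S,\beta)$. If $\eta=0$, or if $\eta$ has a single nonzero entry and this entry is not $1$, let $K'(\eta,\beta)=\{0\}$. In all other cases let $K'(\eta,\beta)=[0,L]$. Consider the functions \eqref{eq:split} with
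\begin{equation}\label{eq:box}
z(\nu,\eta,\beta)\in K'(\eta,\beta)\qquad\text{for all }(\nu,\eta,\beta).
\end{equation}
The conditions of the second kind say that $z_0=0$ and that $z_l(\eta_l,\beta)=0$ unless $\eta_l=1$. Writing $y_l(\beta)=z_l(1,\beta)$, we then have
$$
z(\nu,\eta,\beta)=\sum_{l\,:\,\eta_l=1}y_l(\beta).
$$
The conditions of the first kind are now \eqref{eq:intervals}, and those of the third kind follow from \eqref{eq:store}. So exactly $\#\Phi$ functions are annihilated by $\mathcal D$ and satisfy \eqref{eq:box}. Each has $z(0)=0$, and by \eqref{eq:half} the sum of its values is
$$
\sigma=\sum_{l=1}^L\frac{N}{\lambda_l|\Gamma|}\cdot\frac{p_{j(l)}P^a}{2}.
$$

{\bf Step 4:} {\em Intervals of equal length.} For $i=(\nu,\eta,\beta)\ne0$ with $K'(\eta,\beta)=[\alpha,\alpha']$, put $b(i)=\alpha'-E+1$ if $\nu=1$, and $b(i)=\alpha$ otherwise. Since $0\le\alpha\le\alpha'\le L<E$, we have $|b(i)|<E$, and \eqref{eq:box} implies $b(i)\le z(i)<b(i)+E$ for all $i\neq0$. Conversely, if $z$ does not depend on $\nu$, then these inequalities for $\nu=1$ and $\nu=2$ already imply \eqref{eq:box}. Hence $\mathcal S$ is the set of functions counted in Step 3.
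\end{proof}

No inequality is imposed at $i=0$, yet $z(0)$ is forced to vanish. We will use this position for the correction supplied by Lemma \ref{lem:sieve}.

\section{Compositional inverses of a class of binomials}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Fix $a>1/\varepsilon$, and let $N,\mathcal D,\sigma,b,\mathcal S$ be as in Proposition \ref{prop:system}.

{\bf Step 1:} {\em The field.} Let $C$ be an integer constant as in Lemma \ref{lem:sieve} for $\tau=2^{L+a+4}$. Let $g$ be the least prime greater than $p+1$ such that $p^g>4(p+1)(2CgN+2E)$, and put
$$
T=p^g,\qquad Q=T^N,\qquad n=2gN,\qquad q=p^n=Q^2 .
$$
Then $n$ has at most $\tau$ divisors, and
\begin{equation}\label{eq:T}
T>4(p+1)(Cn+2E).
\end{equation}
By Bertrand's postulate $g=O(\log N)$, so $n=O(M^{1+\varepsilon})$.

{\bf Step 2:} {\em The modulus $\ell$.} Let $R=-T$. As $g$ and $N$ are odd, we have $R\equiv1\pmod{p+1}$ and $R^N\equiv1\pmod{Q+1}$. For $z:\Z/N\Z\to\Z$ put $\widehat z=\sum_{i=0}^{N-1}z(i)R^i$. Representing $d,d'$ by integers in $[N]$, put $\widehat\Delta=R^d-1$ if $\Delta=\Delta_d$, and $\widehat\Delta=(R^d-1)(R^{d'}-1)$ if $\Delta=\Delta_d\Delta_{d'}$. Then
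\begin{equation}\label{eq:convolution}
\widehat{\Delta z}\equiv\widehat\Delta\,\widehat z\pmod{Q+1}.
\end{equation}
Let $h$ be the greatest common divisor of $Q+1$ and all the numbers $(p+1)\widehat\Delta$ with $\Delta\in\mathcal D$. Put $\ell=(Q+1)/h$ and $s=(Q-1)h$.

Since $p+1$ divides $h$, the number $\ell$ divides
$$
\frac{Q+1}{p+1}=\sum_{i=0}^{gN-1}(-p)^i\equiv gN\pmod{p+1}.
$$
All prime factors of $gN$ exceed $p+1$, so $\gcd(\ell,p+1)=1$. As also $p\nmid\ell$, the number $\ell$ is odd. As $1\ne\theta\in U_{p+1}$, we have $\theta\in U_{Q+1}\setminus U_\ell$.

We claim that if $|z(i)|\le Cn+2E$ for all $i$, then
\begin{equation}\label{eq:nocarry}
\ell\mid\widehat z\quad\Longleftrightarrow\quad \Delta z=0\ \text{ for all }\Delta\in\mathcal D .
\end{equation}
Indeed, $\ell\mid\widehat z$ means that $Q+1\mid h\widehat z$. By the definition of $h$ and \eqref{eq:convolution}, this holds if and only if $Q+1\mid\widehat w$ for each of the functions $w=(p+1)\Delta z$. By \eqref{eq:T} all values of such a $w$ satisfy $|w(i)|\le T-1$, and so $|\widehat w|\le T^N-1<Q+1$. Hence $Q+1\mid\widehat w$ only if $\widehat w=0$. This in turn forces $w=0$, since otherwise the first nonzero value of $w$ would be divisible by $T$. The claim follows.

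{\bf Step 3:} {\em The exponents.} Put
$$
J=\sum_{\substack{1\le i<N\\ i\text{ odd}}}\big(b(i)+E-1\big)T^i-\sum_{\substack{1\le i<N\\ i\text{ even}}}b(i)T^i,
\qquad\quad k=\kappa+(E-1)\sum_{i=1}^{N-1}T^i ,
$$
where $\kappa$ is still to be chosen. Note that $h$, $\ell$ and $J$ do not depend on $\kappa$. For each prime $\lambda\mid q-1$, the first condition in \eqref{eq:coprime} forbids one class of $\kappa$ modulo $\lambda$. The second forbids at most one more, and only if $\lambda\mid\ell$, in which case $\lambda\ge3$. By Lemma \ref{lem:sieve}, \eqref{eq:coprime} holds for some $0\le\kappa\le Cn$. We find such a $\kappa$ by trying each value and computing the two greatest common divisors; no factoring is needed.

By \eqref{eq:T} we have $1\le k<T^N=Q<s$. Lemma \ref{lem:binomial} now provides $r$ such that $f=x^r(x^s-\theta)$ permutes $\F$ and $\deg f^{-1}\le q-1-k$.

{\bf Step 4:} {\em The coefficient.} As $T$ and $E$ are powers of $p$, \eqref{eq:geom} gives
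\begin{equation}\label{eq:expand}
(u-\theta)^k=(u-\theta)^\kappa\prod_{i=1}^{N-1}\big(u^{T^i}-\theta^{T^i}\big)^{E-1}
=\sum_{c}(-1)^{\kappa-c_0}\binom{\kappa}{c_0}\theta^{\,k-c(T)}u^{c(T)} .
\end{equation}
Here $c$ runs over the integer vectors with $0\le c_0\le\kappa$ and $0\le c_i<E$ for $1\le i<N$, and $c(T)=\sum_ic_iT^i$. Change variables by
$$
c_0=z(0),\qquad
c_i=\begin{cases}z(i)-b(i)&\text{for even }i>0,\\ b(i)+E-1-z(i)&\text{for odd }i.\end{cases}
$$
Then $z$ runs over the functions with $0\le z(0)\le\kappa$ and $b(i)\le z(i)<b(i)+E$ for $i\ne0$, and
$$
c(T)=J+\widehat z .
$$
All these functions satisfy $|z(i)|\le Cn+2E$. So by \eqref{eq:nocarry}, $c(T)\equiv J\pmod\ell$ if and only if $z\in\mathcal S$. Every $z\in\mathcal S$ does occur, since it has $z(0)=0$.

For $z\in\mathcal S$ we have $c_0=0$, and $\widehat z\equiv\sum_iz(i)=\sigma\pmod{p+1}$ because $R\equiv1\pmod{p+1}$. As $\theta^{p+1}=1$, every $z\in\mathcal S$ contributes to \eqref{eq:expand} a term with the same coefficient
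$$
\gamma=(-1)^\kappa\,\theta^{\,k-J-\sigma},
$$
which is a power of $\theta$. By Lemma \ref{lem:binomial},
$$
[t^{q-1-k}]f^{-1}=\gamma\,|\mathcal S|=\gamma\cdot\#\Phi .
$$
All integers in the construction have $O(n)$ bits, so it takes polynomial time.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:hard}}]
For fixed $p$, an irreducible polynomial of degree $n$ over $\mathbb{F}_p$ can be constructed deterministically in time polynomial in $n$ \cite{shoup}. For $p=2$ we find $\theta$ by solving the $\mathbb{F}_2$-linear equation $\theta^2+\theta=1$. So Theorem \ref{thm:main}, with $j=q-1-k$, turns $\Phi$ into an instance in which each of the two questions has a positive answer if and only if $p\nmid\#\Phi$.

(a) Deciding whether $p\nmid\#\Phi$ is $\ModP$-complete, because the Cook--Levin reduction can be made to preserve the number of solutions. This gives both hardness statements.

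For membership, write $[t^j]f^{-1}=\sum_\xi\varphi(\xi)$ with $\varphi(\xi)=-\xi f(\xi)^{q-1-j}$, by Lemma \ref{lem:lagrange}. The norm of this coefficient to $\mathbb{F}_p$ is
$$
\sum_{\xi_0,\ldots,\xi_{n-1}\in\F}\ \prod_{i=0}^{n-1}\varphi(\xi_i)^{p^i}.
$$
Each summand can be computed in polynomial time. Replace it by its coordinate at $1$ in the polynomial basis of $\F$, regarded as an integer in $[p]$. The resulting sum is a $\#\mathrm{P}$ function congruent to the norm modulo $p$, and the norm is nonzero exactly when the coefficient is.

(b) An algorithm for either question distinguishes $\#\Phi=0$ from $\#\Phi=1$. Valiant and Vazirani \cite{vv} proved that doing this in randomized polynomial time implies $\mathrm{NP}=\mathrm{RP}$.

(c) We may assume $\varepsilon<1$. Since $\log q=O(M^{1+\varepsilon})$, an algorithm with the stated running time would distinguish $\#\Phi=0$ from $\#\Phi=1$ in time $\exp(O(M^{1-\varepsilon^2}))$. By the sparsification lemma \cite{ipz}, for each $\delta>0$ a formula in $v$ variables can be rewritten, in time $2^{\delta v}v^{O(1)}$, as a disjunction of at most $2^{\delta v}$ formulas in the same variables with $O_\delta(v)$ clauses each. If the original formula has at most one solution, so does each of the new ones. Hence, for every $\delta>0$, the satisfiability of formulas with at most one solution could be decided in time $O(2^{2\delta v})$. Calabro, Impagliazzo, Kabanets and Paturi \cite{cikp} proved that this yields randomized algorithms for all formulas with running time $O(2^{cv})$ for every $c>0$, contrary to the hypothesis.
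\end{proof}

\begin{rmk}
The proof of Lemma \ref{lem:binomial} recovers $\xi$ from $f(\xi)$ by a few exponentiations. So for the binomials of Theorem \ref{thm:main}, the permutation property is easy to verify and every value of $f^{-1}$ is easy to compute. The difficulty lies entirely in writing $f^{-1}$ as a polynomial. In particular, a closed expression for an inverse, of the kind produced by the methods in (4), need not lead to its coefficients or even to its degree.
\end{rmk}

\section{Conclusion}

In fixed characteristic, Mullen's problem has a polynomial time solution for dense inputs, given by one matrix formula for all permutation polynomials. For sparse inputs it is easy for monomials and $\ModP$-complete for binomials. Under the randomized exponential time hypothesis, the logarithm of the optimal running time for binomials is not $O((\log q)^{1-\varepsilon})$ for any $\varepsilon>0$, while interpolation achieves $O(\log q)$.

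Two questions are left open. The first concerns large characteristic, since Corollary \ref{cor:algorithm} is polynomial in $p$ rather than in $\log p$. For odd $p\equiv2\pmod3$, the inverse of $x^3+1$ over $\mathbb{F}_p$ is $(t-1)^{(2p-1)/3}$. A bound polynomial in $\log p$ would therefore include an equally fast method for the binomial coefficients $\binom{(2p-1)/3}{j}$ modulo $p$. The second is whether there are permutation polynomials with a bounded number of terms for which individual values of the inverse are hard to compute.

\begin{thebibliography}{99}

\bibitem{benes} V. E. Bene\v{s}, {\em Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, New York, 1965.

\bibitem{bccd} A. Bostan, X. Caruso, G. Christol, P. Dumas, Fast coefficient computation for algebraic power series in positive characteristic, {\em ANTS XIII}, Open Book Ser. 2 (2019), 119--135.

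\bibitem{cikp} C. Calabro, R. Impagliazzo, V. Kabanets, R. Paturi, The complexity of Unique $k$-SAT: an isolation lemma for $k$-CNFs, {\em J. Comput. System Sci.} 74 (2008), 386--393.

\bibitem{chw} Q. Cheng, J. E. Hill, D. Wan, Counting value sets: algorithm and complexity, {\em ANTS X}, Open Book Ser. 1 (2013), 235--248.

\bibitem{coulter} R. S. Coulter, M. Henderson, The compositional inverse of a class of permutation polynomials over a finite field, {\em Bull. Austral. Math. Soc.} 65 (2002), 521--526.

\bibitem{harvey} D. Harvey, Computing zeta functions of arithmetic schemes, {\em Proc. Lond. Math. Soc.} 111 (2015), 1379--1401.

\bibitem{ipz} R. Impagliazzo, R. Paturi, F. Zane, Which problems have strongly exponential complexity?, {\em J. Comput. System Sci.} 63 (2001), 512--530.

\bibitem{katz} N. M. Katz, Une formule de congruence pour la fonction $\zeta$, SGA 7 II, Expos\'e XXII, Lecture Notes in Math. 340, Springer, 1973.

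\bibitem{lfp} J. Liu, Y. Feng, Y. Pan, CVP is NP-complete for principal cyclotomic ideals, arXiv:2608.23828.

\bibitem{mullen} G. L. Mullen, Permutation polynomials over finite fields, in {\em Finite Fields, Coding Theory, and Advances in Communications and Computing (Las Vegas, 1991)}, Dekker, 1993, 131--151.

\bibitem{muratovic} A. Muratovi\'c-Ribi\'c, A note on the coefficients of inverse polynomials, {\em Finite Fields Appl.} 13 (2007), 977--980.

\bibitem{niu} T. Niu, K. Li, L. Qu, Q. Wang, Finding compositional inverses of permutations from the AGW criterion, {\em IEEE Trans. Inform. Theory} 67 (2021), 4975--4985.

\bibitem{plaisted} D. A. Plaisted, New NP-hard and NP-complete polynomial and integer divisibility problems, {\em Theoret. Comput. Sci.} 31 (1984), 125--138.

\bibitem{raz} R. Raz, A. Shpilka, Deterministic polynomial identity testing in non-commutative models, {\em Comput. Complexity} 14 (2005), 1--19.

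\bibitem{shoup} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, {\em Math. Comp.} 54 (1990), 435--447.

\bibitem{tzhl} Z. Tu, X. Zeng, L. Hu, C. Li, A class of binomial permutation polynomials, preprint, 2013.

\bibitem{tw} A. Tuxanidy, Q. Wang, On the inverses of some classes of permutations of finite fields, {\em Finite Fields Appl.} 28 (2014), 244--281.

\bibitem{vv} L. G. Valiant, V. V. Vazirani, NP is as easy as detecting unique solutions, {\em Theoret. Comput. Sci.} 47 (1986), 85--93.

\bibitem{wan} D. Wan, Euclidean SVP is NP-hard for cyclic lattices, arXiv:2609.16711.

\bibitem{wang} Q. Wang, On inverse permutation polynomials, {\em Finite Fields Appl.} 15 (2009), 207--213.

\bibitem{survey} Q. Wang, A survey of compositional inverses of permutation polynomials over finite fields, {\em Des. Codes Cryptogr.} 93 (2025), 831--870.

\bibitem{wu_lin} B. Wu, Z. Liu, Linearized polynomials over finite fields revisited, {\em Finite Fields Appl.} 22 (2013), 79--100.

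\bibitem{wu} B. Wu, Z. Liu, The compositional inverse of a class of bilinear permutation polynomials over finite fields of characteristic 2, {\em Finite Fields Appl.} 24 (2013), 136--147.

\bibitem{yuan} P. Yuan, Local method for compositional inverses of permutational polynomials, arXiv:2211.10083.

\bibitem{zww} Y. Zheng, Q. Wang, W. Wei, On inverses of permutation polynomials of small degree over finite fields, {\em IEEE Trans. Inform. Theory} 66 (2020), 914--922.

\bibitem{zieve} M. E. Zieve, Permutation polynomials on $\F$ induced from R\'edei function bijections on subgroups of $\F^*$, arXiv:1310.0776.

\end{thebibliography}

\end{document}
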